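\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\GL}{\mathrm{GL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[A homological presentation of unitary bordism]
{A Homological Presentation of the Unitary Bordism of Torus Actions}
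\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the dual description of fixed point data by the universal complex $X(\Z^n)$ to unitary torus actions of every rank and dimension. For a torus $T$ with character lattice $A$, we prove that the geometric bordism group $\Omega^T_{2n}$ is the group of $\GL_n(\Z)$-coinvariants of $\widetilde H_{n-1}(X(\Z^n))\otimes\det\otimes\Z[A^n]$. When $T$ is trivial, this presents complex bordism by cutting and pasting unimodular cones. We also show that every action with isolated fixed points is bordant to a union of quasitoric manifolds on which $T$ acts with isolated fixed points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T$ be a compact torus of rank $k\geq0$ with character lattice $A$. We write $\Omega^T_*$ for the bordism ring of closed $T$-manifolds with an invariant stably complex structure on the tangent bundle. Following Conner and Floyd \cite{CF}, a $2n$-dimensional $T$-manifold $M$ with isolated fixed points is recorded by the polynomial
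\[
 \varphi(M)=\sum_{p\in M^T}\epsilon(p)\,x_{w_1(p)}\cdots x_{w_n(p)}
 \in R(A):=\Z[x_\mu\mid 0\neq\mu\in A],
\]
where $\epsilon(p)$ is the sign of $p$ and the $w_i(p)$ are its weights. These polynomials form a graded subring $\mathcal Z_*(A)\subset R(A)$.

Fixed point data determine the bordism class \cite{HO,Ha}, and the data that occur are characterized by integrality theorems \cite{tD,Ha}. The homotopical bordism ring of $T$ is an equivariant Lazard ring \cite{Hau}; see also \cite{HHW} for recent work on geometric generators. An integrality theorem, however, neither names a manifold with the given data nor lists the relations among such manifolds.

Explicit answers are known at the two ends of the range $0\leq k\leq n$. For $k=0$, Buchstaber and Ray \cite{BR} showed that quasitoric manifolds span $\Omega^U_*$. For $k=1$, Musin \cite{Mu} gave generators whose fixed sets may have positive dimension, and Sinha \cite{Si} treated semifree actions with isolated fixed points. For $k=n$, building on Darby \cite{Da} and on Davis--Januszkiewicz theory \cite{DJ}, Chen, L\"u and Tan \cite{CLT} identified the bordism group of torus manifolds with the top homology of the universal complex $X(\Z^n)$, whose simplices are the partial bases of $\Z^n$. They deduced that this group is generated by quasitoric manifolds.

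For $(\Z_2)^k$-actions in unoriented bordism, Chen, Li and L\"u \cite{CLL} went one dimension further, to $n=k+1$. They begin with a criterion that examines one weight at a time \cite{LCLS}. By passing to dual bases they turn it into a cycle condition, which they solve using the topology of links in the universal complex.

We apply this idea to the unitary problem for all $n$ and $k$. The problem has two parts: to give generators \emph{and relations} for $\Omega^T_{2n}$ in terms of the universal complex, and to find generators of $\mathcal Z_n(A)$ that themselves have isolated fixed points. To our knowledge the first part was open even for $k=0$, and the second for $1<k<n$.

Let $W=\Z^n$ and $\HH(W)=\widetilde H_{n-1}(X(W^*);\Z)\otimes\Lambda^nW^*$. A class in $\HH(W)$ is the fixed point data of a manifold with an action of $T^n$, and a homomorphism $\iota\colon W\to A$ restricts this action to $T$.

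\begin{theorem}\label{thm:presentation}
For every torus $T$ and every $n\geq1$, restriction of actions induces an isomorphism
\[
 H_0\bigl(\GL(W);\ \HH(W)\otimes\Z[\Hom(W,A)]\bigr)\ \cong\ \Omega^T_{2n}.
\]
In particular,
$\Omega^U_{2n}\cong H_0\bigl(\GL_n(\Z);\widetilde H_{n-1}(X(\Z^n))\otimes\det\bigr)$.
\end{theorem}

Thus every bordism relation among quasitoric manifolds, equivariant for any subtorus, follows from two moves: cancelling unimodular cones, and changing the basis of the lattice. The second theorem uses a regularity condition along a single weight (Definition~\ref{def:regular}), which plays the part of the evenness condition of \cite{LCLS}.

\begin{theorem}\label{thm:isolated}
Let $k,n\geq1$ and $f\in R_n(A)$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f\in\mathcal Z_n(A)$.
\item $f$ is regular along every nonzero $\lambda\in A$.
\item $f=\varphi(M)$ for a disjoint union $M$ of omnioriented quasitoric manifolds, on each of which $T$ acts through a homomorphism to $T^n$ and with isolated fixed points.
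\end{enumerate}
\end{theorem}

The first step of the proof concerns the weights on one line $\Z\rho\subset A$. We remove the poles along this line with iterated $S^2$-bundle constructions applied to $\mathbb{CP}^1$ and $\mathbb{CP}^2$. The construction is a form of the Conner--Floyd operation, used to divide by an Euler class as in \cite{Mu,Hau,HS}. As in Levine and Pandharipande's presentation of algebraic cobordism \cite{LP}, the relations are controlled by Lazard's work on formal groups. Here the cocycle identity comes from blowing up two skew lines in $\mathbb{CP}^3$.

The second step joins the answers for different lines. After dualization, the dependences among the weights appear as a group $\Gamma_\iota$ acting on the universal complex. We filter the complex by the rank of the weights along a face, and use links to show that the relevant inclusions in this filtration are $\Gamma_\iota$-equivariantly null-homotopic.

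Section~\ref{sec:data} states the regularity criterion. Section~\ref{sec:dual} introduces the dual data and studies their links. Section~\ref{sec:line} solves the criterion along one line. Section~\ref{sec:cycle} turns it into a cycle condition and proves both theorems. The appendix establishes the difference calculus used in Section~\ref{sec:line}.

\section{Fixed point data and the regularity criterion}\label{sec:data}

We use two standard facts. First, for every torus the fixed point homomorphism
\begin{equation}\label{eq:fixed}
 \Omega^T_*\longrightarrow\bigoplus_{(r_\mu)}\Omega^U_*\Bigl(\prod_{\mu\neq0}BU(r_\mu)\Bigr)
\end{equation}
is injective \cite{HO}, \cite[Theorem~1]{Ha}. Second, its target is detected by Chern numbers, and is spanned over $\Omega^U_*$ by products of projective spaces carrying their Hopf bundles.

\begin{notation}[Substitutions]
A \emph{lattice} is a finitely generated free abelian group. The ring $R(\Lambda)$ is defined for every lattice $\Lambda$, with $\deg x_\mu=1$. A homomorphism $\iota\colon\Lambda\to\Lambda'$ is \emph{admissible} for $z\in R(\Lambda)$ if it kills no weight occurring in $z$. In that case $\iota_*z\in R(\Lambda')$ is defined.
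\end{notation}

\begin{definition}[Regularity]\label{def:regular}
Fix $0\neq\lambda\in A$. Put $\bar A=A/\Z\lambda$, and fix representatives $\mu_c\in A$ of the classes $c\in\bar A$, with $\mu_0=0$. Let $\Phi=\mathbb Q[y_{c,i}\mid c\in\bar A,\ i\geq1]$, with $\deg y_{c,i}=i$, and set
\[
 \xi_0(h)=h^{-1}+\sum_{i\geq1}y_{0,i}h^{i-1},\qquad
 \xi_c(h)=\sum_{i\geq1}y_{c,i}h^{i-1}\quad(c\neq0).
\]
Define a ring homomorphism $\theta_\lambda\colon R(A)\to\Phi((h))$ by $x_{\mu_c+j\lambda}\mapsto\xi_c(jh)$. We call $f$ \emph{regular along $\lambda$} if $\theta_\lambda(f)\in\Phi[[h]]$, and then write $\res_\lambda f$ for its constant term.
\end{definition}

\begin{lemma}\label{lem:necessary}
If $M$ has isolated fixed points, then $\varphi(M)$ is regular along $\lambda$, and $\res_\lambda\varphi(M)$ is the generating function of the Chern numbers of $M^{\ker\lambda}$ and of the isotypical summands of its normal bundle.
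\end{lemma}

\begin{proof}
Let $F$ be a component of $M^{\ker\lambda}$. Its normal bundle is $\bigoplus_{c\neq0}\nu_c\otimes\mathbb C_{\mu_c}$, where $\nu_c$ is equivariant for the circle $T/\ker\lambda$. In the equivariant cohomology of this circle consider
\begin{equation}\label{eq:chern}
 \int_F\ \prod_{\eta\in TF}\eta\,\xi_0(\eta)\ \prod_{c\neq0}\prod_{\eta\in\nu_c}\xi_c(\eta)\ \in\ \Phi[[h]],
\end{equation}
where $\eta$ runs over Chern roots. By localization, \eqref{eq:chern} is $\theta_\lambda$ of the sum of the signed monomials at the points of $F^T$. Now sum over $F$, and put $h=0$ for the last assertion.
\end{proof}

\section{Dual data and the universal complex}\label{sec:dual}

Let $W$ be a lattice of rank $n\geq1$ and $N=W^*$. The \emph{universal complex} $X=X(N)$ has as simplices the subsets of bases of $N$; the vertices $v$ and $-v$ are distinct. A complex of dimension $m$ is \emph{Cohen--Macaulay} if the link of every simplex $\sigma$, including $\sigma=\emptyset$, is $(m-|\sigma|-1)$-connected. Maazen's theorem \cite{Ma} says that $X$ is Cohen--Macaulay. See \cite[Theorem~4.2]{CP} for the version with $v$ and $-v$ identified, and \cite[Proposition~3.5]{HW} for passing from that version to ours.

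\subsection{The dualization isomorphism}

All chains are augmented and are tensored with $\Lambda^nN$. Let $\C(W)\subset R_n(W)$ be spanned by the monomials whose weights form a basis of $W$. As in \cite{CLT,CLL}, passing to the dual basis,
\[
 x_{w_1}\cdots x_{w_n}\longmapsto[v_1,\dots,v_n]\otimes(v_1\wedge\dots\wedge v_n),
\]
identifies $\C(W)$ with $C_{n-1}(X)$, equivariantly for $\GL(W)$. Products correspond to joins, and $\HH(W)\subset\C(W)$ is the group of cycles.

\begin{notation}[The rank filtration]
For $\iota\colon W\to A$ let $N_\iota=(\ker\iota)^\perp\subset N$. Let $\Gamma_\iota\subset\GL(W)$ be the stabilizer of $\iota$; it fixes $N_\iota$ pointwise. Write $\mathfrak a_\iota$ for the augmentation ideal of $\Z[\Gamma_\iota]$. Since
\[
 \rank\iota(\sigma^\perp)=\rank(N_\iota+\langle\sigma\rangle)-|\sigma|,
\]
the simplices $\sigma$ for which this number is at least $j$ form a subcomplex $X^j=X^j_\iota$ of dimension at most $n-1-j$. For a direct summand $E\supset N_\iota$ of $N$, put $X^j(E)=X^j\cap X(E)$.

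A simplex outside $X^1$ has a unique minimal face whose span contains $N_\iota$, called its \emph{support}. The map $\iota$ is admissible for a monomial of $\C(W)$ exactly when the dual simplex is its own support. Let $\C_\iota$ be the span of these monomials, and let $Y=Y_\iota$ be the union of $X^1$ with their dual simplices.
\end{notation}

\begin{lemma}\label{lem:coinvariants}
The map $\iota_*\colon\C_\iota\to R_n(A)$ has kernel $\mathfrak a_\iota\C_\iota$. Its image is spanned by the monomials whose weights generate $\iota(W)$. Consequently $R_n(A)=\bigl(\bigoplus_\iota\C_\iota\bigr)_{\GL(W)}$.
\end{lemma}

\begin{proof}
Two homomorphisms $W\to A$ with the same image differ by an automorphism of $W$. Two ordered bases with the same image under $\iota$ differ by an element of $\Gamma_\iota$.
\end{proof}

\subsection{Connectivity of links}

\begin{proposition}\label{prop:links}
Let $\iota\neq0$, $\sigma\in X^1$ and $m=n-|\sigma|$. Then $\Lk_{X^1}\sigma$ is $(m-3)$-connected and $\Lk_Y\sigma$ is $(m-2)$-connected. In particular, $Y$ is Cohen--Macaulay of dimension $n-1$.
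\end{proposition}

\begin{proof}
Put $L=\Lk_X\sigma$ and $L^1=\Lk_{X^1}\sigma$. Every simplex of $L$ outside $L^1$ has a unique minimal face $\beta$ outside $L^1$. With $L_\beta=\Lk_X(\sigma\cup\beta)$, the complex $L$ is obtained from $L^1$ by attaching the contractible complexes $\beta*L_\beta$ along $\partial\beta*L_\beta$. By Maazen's theorem, $L$ is $(m-2)$-connected and each $\partial\beta*L_\beta$ is homotopy equivalent to a wedge of $(m-2)$-spheres. Up to homotopy only $(m-1)$-cells are attached, so $L^1$ is $(m-3)$-connected.

Let $L(e)$ be the union of $L^1$ and the $\beta*L_\beta$ with $|\beta|>e$. Fix $\beta=\{b_1,\dots,b_e\}$. Choose $v\in N_\iota$ whose $b_i$-coordinates $a_i$ with respect to $\sigma\cup\beta$ are all nonzero. A maximal simplex of $L$ belongs to $L(e)$ if $v$ has nonzero coordinates at more than $e$ of its vertices. Choose integers $n_i$ such that every sum $c_I=\sum_{i\in I}a_in_i$, $I\neq\emptyset$, exceeds all coordinates of $v$ in absolute value. Replacing $b_i$ by $b_i+n_iw$ for $i\in I$ leaves the coordinates $a_i$ unchanged and adds $-c_Iw$ to the remaining part of $v$.

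Suppose first that $e<m$. We claim that $\partial\beta*K\to L(e)$ is null-homotopic for every finite $K\subset L_\beta$. Two contractible subcomplexes of $L(e)$ are used.

(a) Let $N'\supset\sigma$ be a complement of $\langle\beta\rangle$ in $N$, and let $w\in N'\setminus\langle\sigma\rangle$. Deleting the facet $\beta$ from the join of the pairs $\{b_i,b_i+n_iw\}$ leaves a disk. Its join with $\Lk_{X(N')}\sigma$ lies in $L(e)$, because $c_Iw\notin\langle\sigma\rangle$. This join contains $\partial\beta*\Lk_{X(N')}\sigma$.

(b) Let $u$ be a vertex of $L_\beta$. Join the boundary of the triangle $\{u,b_1,u+b_1\}$ with the pairs $\{b_i,b_i+n_iu\}$, $i\geq2$, and delete all simplices containing $\beta$. This leaves a disk $D$. On each facet of $D$ the vector $v$ has $e+1$ nonzero coordinates. Indeed, for $I\neq\emptyset$ the vector $a_1b_1-c_Iu$ is not a multiple of a vertex of the triangle, while for $I=\emptyset$ only the edge $\{u,u+b_1\}$ remains. So $D*\Lk_X(\sigma\cup\beta\cup\{u\})$ lies in $L(e)$.

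Consider a nondegenerate simplicial map $g\colon K\to L_\beta$, and change its value at one vertex from $u$ to $u+b_1$. The old and new maps $\partial\beta*K\to L(e)$ agree outside the join of $\partial\beta$ with the star of that vertex, and both send this join into the complex in (b). They are therefore homotopic. The same holds for the other $b_i$. Finitely many such moves and their inverses carry all vertices of $K$ into $N'$, and (a) proves the claim.

It follows that $L(e-1)$ is obtained from $L(e)$ by attaching cells along null-homotopic maps. Since $L(0)=L$, the complex $L(m-1)$ is $(m-2)$-connected.

Finally, $L(m-1)$ is obtained from $\Lk_Y\sigma$ by adding simplices $\beta$ with $e=m$; none is added if $\sigma=\emptyset$. For such a $\beta$, let $w$ be the sum of the vertices of $\sigma$. Every facet other than $\beta$ of the join of the pairs $\{b_i,b_i+n_iw\}$ lies in $\Lk_Y\sigma$, since all $n$ coordinates of $v$ are then nonzero. So $\partial\beta$ bounds a disk in $\Lk_Y\sigma$, and this link is $(m-2)$-connected.
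\end{proof}

We regard $H_{n-1}(X,X^1)$ as the group of chains in $\C(W)$ whose boundary lies in $X^1$. Since $\widetilde H_{n-2}(Y)=0$, we obtain the following.

\begin{corollary}\label{cor:fill}
For $\iota\neq0$, the map $\partial\colon\C_\iota\to\widetilde H_{n-2}(X^1)$ is onto, and $H_{n-1}(X,X^1)=\HH(W)+\C_\iota$.
\end{corollary}

\subsection{Quasitoric representatives}

The next lemma is the link argument of \cite[Theorem~2.4]{GRW}, with the subdivisions kept stellar.

\begin{lemma}\label{lem:stellar}
Let $Z$ be Cohen--Macaulay of dimension $m$, and let $K$ be a finite complex of dimension at most $m$. Let $g\colon|K|\to|Z|$ be simplicial and nondegenerate on a subcomplex $K_0$. After stellar subdivisions at simplices outside $K_0$, the map $g$ is homotopic relative to $K_0$ to a nondegenerate simplicial map.
\end{lemma}

\begin{proof}
We use induction on $m$. By relative simplicial approximation \cite{Ze}, we may assume that $g$ is simplicial. Call a nonempty simplex \emph{bad} if each of its vertices has the same image as another one, and let $\tau$ be bad of maximal dimension. Then $g$ maps $\Lk\tau$ nondegenerately to $\Lk g(\tau)$. The latter is Cohen--Macaulay, of dimension less than $m$ and greater than $\dim\Lk\tau$. By induction, the map extends nondegenerately over a stellar subdivision $K'$ of the cone on $\Lk\tau$ that leaves the base unchanged.

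Replace $\tau*\Lk\tau$ by $\partial\tau*K'$. This is a sequence of stellar subdivisions outside $K_0$. It preserves the homotopy class, because both maps send this region into the star of $g(\tau)$. It removes $\tau$ and creates no bad simplex, so the process terminates.
\end{proof}

\begin{proposition}\label{prop:quasitoric}
Every $z\in\HH(W)$ is the fixed point data of a disjoint union $M_z$ of omnioriented quasitoric manifolds. If $\iota$ is admissible for $z$, then $M_z$ can be chosen so that $T$, acting through $\iota$, has isolated fixed points.
\end{proposition}

\begin{proof}
Apply the Hurewicz theorem and Lemma~\ref{lem:stellar} to $X$, or to $Y_\iota$ in the admissible case. They write $z$ as a sum of images of fundamental cycles under nondegenerate maps from stellar subdivisions of $\partial\Delta^n$. These spheres bound simplicial polytopes, and each map is the characteristic map of an omnioriented quasitoric manifold. At a vertex, its weights are dual to the characteristic vectors and its sign is their determinant \cite[Section~7.3]{BP}. So the fixed point data sum to $z$.

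Each component of the $T$-fixed set lies over a face of the polytope, and so contains a $T^n$-fixed point. In the admissible case all weights at that point are nonzero on $T$, so the component is a point.
\end{proof}

The first assertion recovers the generation theorem of \cite{CLT}. By \eqref{eq:fixed}, the $T^n$-bordism class of $M_z$ depends only on $z$. Hence the map in Theorem~\ref{thm:presentation} is well defined.

\subsection{Equivariant splittings}

In this subsection $\iota\neq0$ and $j\in\{0,1\}$.

\begin{lemma}\label{lem:fixed-space}
Let $E\supset N_\iota$ be a direct summand of $N$, and let $F$ be a finite group of automorphisms of $E$ that fixes $N_\iota$ pointwise. Let $\beta\in X^j(E)$ be a union of $o$ orbits of $F$. Then $|\Lk_{X^j(E)}\beta|^F$ is $d$-connected, where $d=\rank E^F-o-j-2$.
\end{lemma}

\begin{proof}
For an $F$-invariant simplex $\gamma\in X^j(E)$, let $\gamma^+$ be the set of its orbit sums, a basis of $\langle\gamma\rangle^F$. The first cohomology of a permutation lattice vanishes, so $E^F/\langle\gamma^+\rangle=(E/\langle\gamma\rangle)^F$. This is a direct summand of $E/\langle\gamma\rangle$. Hence a set of fixed vectors extends $\gamma$ to a partial basis of $E$ exactly when it extends $\gamma^+$ to a partial basis of $E^F$. The two spans then have the same invariants, so one contains $N_\iota$ if and only if the other does.

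The pointwise fixed simplices in the link of $\gamma$ thus form $\Lk_{X^j(E^F)}\gamma^+$. If $\gamma$ has $o+e$ orbits, this complex is $(d-e)$-connected, by Maazen's theorem or Proposition~\ref{prop:links} applied to $E^F$.

The fixed space has a triangulation whose vertices are orbits. The subcomplex spanned by the one-point orbits is $d$-connected. Add the other simplices according to the number $e$ of larger orbits that they contain. Each step attaches a contractible complex along the join of $S^{e-2}$ with a $(d-e)$-connected complex. That join is $(d-1)$-connected, so $d$-connectedness is preserved.
\end{proof}

\begin{proposition}\label{prop:split}
Let $\beta\in X^{j+1}$, possibly empty, and let $\Gamma$ be its stabilizer in $\Gamma_\iota$. Put $L^i=\Lk_{X^i}\beta$ and $l=n-|\beta|-1-j$. Then the inclusion
\[
 \widetilde H_l(L^j)\hookrightarrow H_l(L^j,L^{j+1})
\]
has a $\Gamma$-equivariant retraction.
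\end{proposition}

\begin{proof}
We extend the inclusion $|L^{j+1}|\to|L^j|$ equivariantly over the cone on $|L^{j+1}|$. Triangulate the cone by flags of simplices of $L^{j+1}$, with $\emptyset$ as the apex. The cells outside the base are the flags $\emptyset<\sigma_1<\dots<\sigma_i$. For such a flag let $E$ be the saturation of $N_\iota+\langle\beta\cup\sigma_i\rangle$, where $\sigma_0=\emptyset$. By induction on $i$, one orbit of cells at a time, we map the cell into $\Lk_{X^j(E)}\beta$.

The stabilizer of the flag acts on $E$ through a finite group $F$, and the boundary $S^{i-1}$ of the cell has already been mapped into $|\Lk_{X^j(E)}\beta|^F$. The group $F$ has $o$ orbits on $\beta$ and at least $i$ on $\sigma_i$. Since $\beta\cup\sigma_i\in X^{j+1}$, we get $\rank E^F\geq o+i+j+1$. By Lemma~\ref{lem:fixed-space} the fixed space is $(i-1)$-connected, so the map extends over the cell.

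The extension induces an equivariant section $\varsigma$ of $\partial\colon H_l(L^j,L^{j+1})\to\widetilde H_{l-1}(L^{j+1})$. The required retraction is $1-\varsigma\partial$.
\end{proof}

\section{The regularity criterion along one line}\label{sec:line}

\subsection{Towers}

For elements $t_i$ of a lattice write $t_{ij}=t_j-t_i$ and $x_{ij}=x_{t_{ij}}$. The fixed point data of $\mathbb{CP}^1$ and $\mathbb{CP}^2$ are the cycles
\[
 p_{01}=x_{01}+x_{10},\qquad q_{012}=x_{01}x_{02}+x_{10}x_{12}+x_{20}x_{21}.
\]
Let $\bar q$ be the image of $q$ under $-1$.

For $z\in R(\Lambda)$ and $\psi\in\Lambda^*$, let $z^\psi$ be the image of $z$ under $\mu\mapsto\mu+\psi(\mu)s$, where $s$ is a new basis vector. Put
\[
 \Delta_\psi z=x_s(z^\psi-z)\in R(\Lambda\oplus\Z s).
\]
If $z\in\HH(W)$, the dual of $\Delta_\psi z$ is the join of $z$ with $[s^*-\psi]-[s^*]$, so it is again a cycle.

\begin{definition}
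A \emph{tower} is a cycle obtained from $p$ or $q$ by finitely many operations $\Delta_\psi$. Let $B(\Lambda)\subset R(\Lambda)$ be the subring generated by the admissible images of towers. A substitution is applied to an element of $B(\Lambda)$ only when it is admissible for all towers in some expression of that element.
\end{definition}

The rule $\Delta_\psi(zz')=(\Delta_\psi z)z'^{\,\psi}+z\,\Delta_\psi z'$ shows that $\Delta_\psi$ preserves $B$ and the square $B_+^2$ of its positive part.

\begin{lemma}\label{lem:identities}
For distinct $t_i$, the element
\begin{equation}\label{eq:r}
 r_{012}:=x_{12}(x_{02}-x_{01})-x_{10}x_{02}
\end{equation}
lies in $B$. Modulo $B_+^2$ we have
\begin{align}
 q_{012}-\bar q_{012}&\equiv x_{01}(p_{02}-p_{12})+x_{02}(p_{01}-p_{12})+x_{12}(p_{01}-p_{02}),\label{eq:two}\\
 \sum_{i=0}^3\prod_{j\neq i}x_{ij}&\equiv x_{01}(q_{023}-q_{123})+x_{23}(q_{012}-q_{013})\notag\\
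 &\qquad-x_{01}x_{23}(p_{02}-p_{03}-p_{12}+p_{13}).\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
Expanding gives the exact identities
\begin{gather*}
 r_{012}=\bar q_{012}-x_{01}(p_{12}-p_{02})-p_{01}p_{02},\\
 q_{012}-\bar q_{012}=x_{01}p_{02}+x_{10}p_{12}+x_{20}(p_{12}-p_{01})-x_{12}p_{02}-x_{21}p_{01},\\
 \begin{aligned}
 x_{01}q_{023}&+x_{10}q_{123}+x_{23}q_{012}+x_{32}q_{013}\\
 &=\textstyle\sum_i\prod_{j\neq i}x_{ij}+x_{01}(x_{23}p_{02}+x_{32}p_{03})+x_{10}(x_{23}p_{12}+x_{32}p_{13}).
 \end{aligned}
\end{gather*}
The last one says that the blow-ups of $\mathbb{CP}^3$ along two skew lines are additive. Now replace each displayed factor $x_{ji}$, $j>i$, by $p_{ij}-x_{ij}$.
\end{proof}

\subsection{Series attached to towers}

Fix a primitive $\rho\in A$. For $m\geq0$ put
\[
 S_m=(A\setminus\Z\rho)\cup\{j\rho\mid0<|j|\leq m\},\qquad B_m=B(A)[x_\mu\mid\mu\in S_m].
\]
Now fix $m\geq1$, and write $\lambda=m\rho$, $S=S_{m-1}$ and $\B=B_{m-1}$. The set $S=-S$ misses $\Z\lambda$, and meets every other class modulo $\lambda$ in a nonempty set of consecutive elements.

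\begin{definition}\label{def:J}
Let $J\subset\B$ be the ideal generated by the following elements:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\iota_*z-\iota'_*z$, where $z$ is a tower and $\iota\equiv\iota'\pmod\lambda$ are admissible;
\item $x_{\mu+\lambda}-x_\mu$, where $\mu,\mu+\lambda\in S$.
\end{enumerate}
Put $\mathcal L=\B/J$ and $I=\mathcal L_+/\mathcal L_+^2$.
\end{definition}

We have
\begin{equation}\label{eq:divide}
 x_\lambda J\subset\B.
\end{equation}
For (a) the product is an image of some $\Delta_\psi z$. For (b), apply \eqref{eq:r} to $(0,\mu,\mu+\lambda)$. By Proposition~\ref{prop:quasitoric} and Lemma~\ref{lem:necessary}, all elements of $\B$ are regular along $\lambda$. So $\res_\lambda\colon\B\to\Phi$ is a ring homomorphism, and it kills $J$ by \eqref{eq:divide}.

For an auxiliary lattice $K$ put $\B(K)=B(A\oplus K)[x_\mu\mid\mu\in S]$. A generic substitution $K\to\Z\lambda$ defines a ring homomorphism $\ev\colon\B(K)\to\mathcal L$, which is independent of the substitution by (a). Let $I[[K]]=\prod_jI\otimes\operatorname{Sym}^jK$. Multiplication by a primitive element of $K$ is injective on this group. The following statement is proved in the appendix.

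\begin{proposition}\label{prop:calculus}
There are additive maps $\langle\ \rangle\colon\B(K)_+\to I[[K]]$ with these properties.
\begin{enumerate}
\item They vanish on $\B(K)_+^2$, and the constant term of $\langle z\rangle$ is the class of $\ev z$.
\item They commute with admissible substitutions $K\to K'$.
\item $s\langle\Delta_\psi z\rangle=\langle z\rangle^\psi-\langle z\rangle$ for $\psi\in K^*$.
\end{enumerate}
Each coefficient of $\langle z\rangle$ is $\ev$ of an iterated divided difference of $z$.
\end{proposition}

Let $z\in\HH(W)$ be a tower and $\alpha\colon W\to\bar A$ a homomorphism. Lift $\alpha$ to $\tilde\alpha\colon W\to A$, and let $\langle z\rangle_\alpha$ be the series of the image of $z$ in $\B(W)$ under $w\mapsto\tilde\alpha(w)+w$. By (a) it does not depend on the lift.

\begin{lemma}\label{lem:base}
If $\alpha(s)=0$, then $\langle\Delta_\psi z\rangle_\alpha=(\langle z\rangle_\alpha^\psi-\langle z\rangle_\alpha)/s$. If $\alpha(s)\neq0$, then $\langle\Delta_\psi z\rangle_\alpha=0$.
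\end{lemma}

\begin{proof}
The first case is property (3). In the second, choose the lift with $\tilde\alpha(s)=\mu\in S$. Let $z_a$ be the image of $z$ under $w\mapsto\tilde\alpha(w)+w+\psi(w)a$, and put $G(a)=x_a(z_a-z_0)$. We must show that $\langle G(\mu+s)\rangle=0$. With $r$ taken at $(0,\mu,\mu+s)$,
\[
 x_s\bigl(G(\mu+s)-G(\mu)\bigr)=r\cdot(z_{\mu+s}-z_0)+x_{-\mu}\cdot G(\mu+s)+x_\mu\cdot x_s(z_{\mu+s}-z_\mu).
\]
The right side lies in $\B_+^2$, so (1)--(3) give $\langle G(\mu+s)\rangle=\langle G(\mu)\rangle$. Finally $G(\mu)=x_\mu\cdot(z_\mu-z_0)$ also lies in $\B_+^2$.
\end{proof}

\subsection{The kernel of restriction}

\begin{proposition}\label{prop:kernel}
The kernel of $\res_\lambda\colon\B\to\Phi$ is $J$.
\end{proposition}

\begin{proof}
We find a spanning set of $I$ whose image in $\Phi_+/\Phi_+^2$ is linearly independent. Lifts of its members then generate $\mathcal L$ and have algebraically independent images in $\Phi$, which proves the proposition.

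Let $g_{c,1}\in I_1$ be the class of $x_\mu$, where $\mu\in S$ has class $c\neq0$. By Lemma~\ref{lem:base}, $I$ is spanned by these elements and by the coefficients of the series of $p$ and $q$. Take independent variables $t_i$ with classes $\alpha(t_i)=c_i$, and denote these series by $P_{ij}$, $Q_{ijk}$ and $\bar Q_{ijk}$. They are symmetric in their indices and depend only on differences. Put $\epsilon_{ij}=1/t_{ij}$ if $c_i=c_j$, and $\epsilon_{ij}=0$ otherwise. By \eqref{eq:two},
\begin{equation}\label{eq:TWO}
 Q_{012}-\bar Q_{012}=\epsilon_{01}(P_{02}-P_{12})+\epsilon_{02}(P_{01}-P_{12})+\epsilon_{12}(P_{01}-P_{02}).
\end{equation}
By \eqref{eq:three}, the series
\[
 [01|23]:=\epsilon_{01}(Q_{023}-Q_{123})+\epsilon_{23}(Q_{012}-Q_{013})-\epsilon_{01}\epsilon_{23}(P_{02}-P_{03}-P_{12}+P_{13})
\]
is unchanged by permutations of the four indices.

\smallskip\noindent\emph{Three distinct classes.}
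Let $c_0=c_1$, with $c_0,c_2,c_3$ distinct. The equation $[01|23]=[02|13]$ reads $Q_{023}=Q_{123}$. By symmetry $Q_{023}$ is constant. The three classes have representatives whose differences lie in $S$, so this constant is a sum of products $x_\mu x_{\mu'}$. Hence it is zero in $I$.

\smallskip\noindent\emph{Two distinct classes.}
Let $c_0=c_1=c_3$ and $c=c_2-c_0\neq0$. The equation $[01|23]=[03|12]$ reads
\[
 t_{13}Q_{123}=t_{03}Q_{023}-t_{01}Q_{012}.
\]
Setting $t_0=t_2=0$ gives $t_{13}Q_{123}=g(t_3)-g(t_1)$ for a one-variable series $g(t)=\sum_{d\geq2}g_{c,d}t^{d-1}$, with $g_{c,d}\in I_d$. So the $g_{c,d}$ span the coefficients of $Q_{123}$.

Equation \eqref{eq:TWO} becomes $P_{02}-P_{12}=t_{01}(Q_{012}-\bar Q_{012})$. Thus the nonconstant coefficients of $P_{02}$ are combinations of the $g_{\pm c,d}$. Its constant term is $g_{c,1}+g_{-c,1}$.

\smallskip\noindent\emph{One class.}
Let all $c_i$ be equal, and write $P_{ij}=P(t_{ij})$, so that $P$ is even. Define a series $\Theta(u,v)$ by
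\[
 \Theta(t_{01},t_{12})=t_{01}t_{12}t_{02}Q_{012}+t_{01}t_{02}(P_{02}-P_{01})+t_{01}t_{12}P_{12}.
\]
Since $\Theta(u,-u)=-u^2P(u)$, the series $\Theta$ determines $P$ and $Q$. Multiplying \eqref{eq:TWO} by $t_{01}t_{12}t_{02}$ gives $\Theta(u,v)=\Theta(v,u)$. Put $(u,v,w)=(t_{01},t_{12},t_{23})$. Comparing the coefficients of the four $Q_{ijk}$ and the six $P_{ij}$ gives
\begin{multline*}
 \Theta(u,v)-\Theta(u,v+w)+\Theta(u+v,w)-\Theta(v,w)\\
 =t_{01}t_{02}t_{13}t_{23}\bigl([01|23]-[02|13]\bigr)=0.
\end{multline*}
So $\Theta$ is a symmetric $2$-cocycle. Lazard's lemma \cite[Lemme~3]{La} states that, over any abelian group, such a cocycle of degree $d+1\geq2$ is a multiple of the primitive integral polynomial proportional to $(u+v)^{d+1}-u^{d+1}-v^{d+1}$. Let $a_d\in I_d$ be the multiplier. Then the coefficients of $P$ and $Q$ in $I_d$ are multiples of $a_d$.

\smallskip\noindent\emph{Independence.}
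We have shown that $I_d$ is spanned by $a_d$ and the $g_{c,d}$. Extend $\theta_\lambda$ by $x_{\mu_c+j\lambda+\kappa}\mapsto\xi_c(jh+\kappa)$ for $\kappa\in K$. The images of $p$ and $q$ have no term free of the variables $y$. Therefore the operations $\Delta_\psi$, $\psi\in K^*$, act on their $y$-linear parts as ordinary divided differences. So the images of $P$ and $Q$ in $\Phi_+/\Phi_+^2$ are these linear parts at $h=0$.

For $c_0=c_1\neq c_2$, the image of $Q_{012}$ is $(\xi_c(t_{02})-\xi_c(t_{12}))/t_{01}$. Hence $g_{c,d}\mapsto\pm y_{c,d}$, and this also holds for $d=1$. For equal classes, the image of $\Theta$ is
\[
 \sum_{d\geq1}y_{0,d}\bigl((u+v)^{d+1}-u^{d+1}-v^{d+1}\bigr).
\]
Hence $a_d$ maps to a nonzero multiple of $y_{0,d}$.
\end{proof}

\begin{corollary}\label{cor:line}
If $f\in R(A)$ is regular along $m\rho$ for every $m\geq1$, then $f\in B_0$.
\end{corollary}

\begin{proof}
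We have $f\in B_m$ for some $m$. Suppose that $m\geq1$, and put $\lambda=m\rho$. Since $x_\lambda+x_{-\lambda}\in B(A)$, we can write $f=\sum_{i=0}^ex_\lambda^if_i$ with $f_i\in B_{m-1}$. If $e\geq1$, the coefficient of $h^{-e}$ in $\theta_\lambda(f)$ is $\res_\lambda f_e$, which must vanish. Then $f_e\in J$, and \eqref{eq:divide} lowers $e$. Thus $f\in B_{m-1}$, and we conclude by induction.
\end{proof}

\section{Regularity as a cycle condition}\label{sec:cycle}

\subsection{Actions with isolated fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
Clearly (iii) implies (i), and (i) implies (ii) by Lemma~\ref{lem:necessary}. Assume (ii).

Fix a primitive $\rho$. By Corollary~\ref{cor:line}, $f$ is a combination of products of images of towers with variables $x_\mu$, $\mu\notin\Z\rho$. Such a product is $\iota_*c$, where $c\in\C_\iota$ is the join of a cycle with the simplex dual to these variables. No simplex $\sigma$ in $\partial c$ satisfies $\iota(\sigma^\perp)\subset\Z\rho$. Moreover, the weights of each monomial of $\iota_*c$ generate $\iota(W)$.

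We may therefore treat separately the parts of $f$ belonging to different subgroups of $A$. By Lemma~\ref{lem:coinvariants} we may assume that $f=\iota_*c$ for one $\iota$ and some $c\in\C_\iota$. Let $\partial_\rho$ be the part of the boundary supported on the simplices with $\iota(\sigma^\perp)\subset\Z\rho$. For every $\rho$ we have found a chain $c_\rho\in\C_\iota$ with
\[
 c-c_\rho\in\mathfrak a_\iota\C_\iota,\qquad\partial_\rho c_\rho=0.
\]
If $\iota(W)$ has rank one, then $c_\rho$ is a cycle for the line containing $\iota(W)$, and we apply Proposition~\ref{prop:quasitoric}.

Suppose that the rank is at least two, so that $\emptyset\in X^2$. A simplex $\sigma\in X^1\setminus X^2$ determines the line containing $\iota(\sigma^\perp)$. Each of its faces determines the same line or lies in $X^2$. Hence there is a $\Gamma_\iota$-invariant decomposition
\[
 H_{n-2}(X^1,X^2)=\bigoplus_{\pm\rho}H_\rho,
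\]
and $\partial_\rho$ takes $\C_\iota$ into $H_\rho$. Since $\partial_\rho c=\partial_\rho(c-c_\rho)\in\mathfrak a_\iota H_\rho$, we obtain $\partial c\in\mathfrak a_\iota H_{n-2}(X^1,X^2)$.

Apply the retraction of Proposition~\ref{prop:split}, with $j=1$ and $\beta=\emptyset$. It fixes the cycle $\partial c$, so Corollary~\ref{cor:fill} gives
\[
 \partial c\in\mathfrak a_\iota\widetilde H_{n-2}(X^1)=\partial(\mathfrak a_\iota\C_\iota).
\]
We can thus change $c$ by an element of $\ker\iota_*$ so that it becomes a cycle. Proposition~\ref{prop:quasitoric} now gives (iii).
\end{proof}

\subsection{The full bordism group}

Let $\mathcal T_n$ be the group of coinvariants in Theorem~\ref{thm:presentation}, and write $[z,\iota]$ for its generators. Put $\tilde A=A\oplus\Z\lambda$. For $\tilde\iota\colon W\to\tilde A$, let $\iota$ be its component in $A$. We use Section~\ref{sec:line} for $\tilde A$, with $\rho=\lambda$, $m=1$ and $\mu_c=c$. For $\iota=0$ we read $H_{n-1}(X,X^1_\iota)$ as $\HH(W)$.

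\begin{lemma}\label{lem:pi}
There is a homomorphism $\pi\colon R_n(\tilde A)\to\mathcal T_n$ such that $\pi(J_n)=0$, and $\pi(\tilde\iota_*z)=[z,\iota]$ whenever $\tilde\iota$ is admissible for $z\in\HH(W)$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:split} gives a $\Gamma_\iota$-equivariant retraction
\[
 \Pi_\iota\colon H_{n-1}(X,X^1_\iota)\to\HH(W),
\]
taken to be the identity if $\iota=0$.

Next write $c\in\C_{\tilde\iota}$ as $\sum_\beta\beta*c_\beta$, by grouping its simplices according to their support $\beta$ for $\iota$. The chain $c$ lies in $H_{n-1}(X,X^1_\iota)$ exactly when all $c_\beta$ are cycles. If $|\beta|=n$, then $c_\beta$ is a cycle. If $|\beta|<n$ and $c_\beta\neq0$, then $\beta\in X^1_{\tilde\iota}$, and $\partial c_\beta$ lies in the link of $\beta$ in $X^1_{\tilde\iota}$. Apply to $c_\beta$ the retraction of Proposition~\ref{prop:split} for $\tilde\iota$, with $j=0$. Choosing these retractions along the orbits of $\Gamma_{\tilde\iota}$, we obtain an equivariant map
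\[
 \Pi'_{\tilde\iota}\colon\C_{\tilde\iota}\to H_{n-1}(X,X^1_\iota),
\]
which fixes every chain already in the target.

Choose the families $\Pi$ and $\Pi'$ compatibly with the action of $\GL(W)$. By Lemma~\ref{lem:coinvariants}, the formula
\[
 \pi(\tilde\iota_*c)=[\Pi_\iota\Pi'_{\tilde\iota}c,\ \iota]
\]
defines a homomorphism, and it has the stated value on cycles.

By Definition~\ref{def:J}, the group $J_n$ is spanned by differences $\tilde\iota_*c-\tilde\iota'_*c$. Here $\tilde\iota$ and $\tilde\iota'$ have the same component $\iota$, and $c$ is the join of a cycle with a simplex dual to weights outside $\Z\lambda$. Such a $c$ lies in $H_{n-1}(X,X^1_\iota)$, so $\pi$ sends both terms to $[\Pi_\iota c,\iota]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
Suppose that $\sum_i[z_i,\iota_i]$ maps to zero in $\Omega^T_{2n}$. Choose admissible lifts $\tilde\iota_i$, and put $f=\sum_i\tilde\iota_{i*}z_i$. By Proposition~\ref{prop:quasitoric}, $f\in\mathcal Z_n(\tilde A)$, so $f\in B_0$ by Corollary~\ref{cor:line}. By Lemma~\ref{lem:necessary}, $\res_\lambda f$ records the Chern numbers of the $T$-fixed data of a null-bordant manifold, and so vanishes. Thus $f\in J$ by Proposition~\ref{prop:kernel}, and
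\[
 \sum_i[z_i,\iota_i]=\pi(f)=0.
\]
This proves injectivity.

For $k=0$, surjectivity is the theorem of \cite{BR}. Let $k\geq1$. By that theorem, the target of \eqref{eq:fixed} is spanned by pairs $(F,\nu)$, where $F$ is a quasitoric manifold or a point, with trivial action, and $\nu$ is a sum of line bundles with nonzero weights. Let $T^n$ be the product of the torus of $F$ with the circles rotating these line bundles. The $T^n$-fixed point data of the total space of $\nu$ form a chain $c$, the join of a simplex with a cycle. It lies in $H_{n-1}(X,X^1_\iota)$, where $\iota$ describes the given $T$-action.

If $\iota=0$, then $c$ is a cycle. Otherwise Corollary~\ref{cor:fill} gives $c=z+c'$, with $z\in\HH(W)$ and $c'\in\C_\iota$. Apply $\res_\lambda\circ\,\tilde\iota_*$ for a generic lift $\tilde\iota$. By \eqref{eq:chern}, the pair $(F,\nu)$ and the $T$-fixed data of $M_z$ have the same Chern numbers, up to the isolated points $\iota_*c'$.

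Hence, modulo the image of $\mathcal T_n$, every class of $\Omega^T_{2n}$ has positive-dimensional fixed components that bound together with their normal bundles. Replace their tubular neighbourhoods by the sphere bundle over a null-bordism, as in \cite{CF}. This gives a representative with isolated fixed points. By Theorem~\ref{thm:isolated} and \eqref{eq:fixed}, its class also lies in the image of $\mathcal T_n$.
\end{proof}

\section{Appendix: the difference calculus}\label{sec:appendix}

This appendix proves Proposition~\ref{prop:calculus}. The sign $\equiv$ denotes congruence modulo $\B_+^2$, which is preserved by substitutions and by the operations $\Delta_\psi$, $\psi\in K^*$.

Choose a basis of $K$, and view $z\in\B(K)_+$ as a function $z(u)$ of one basis vector. For new variables $t_i$ define $z[t_0]=z(t_0)$ and
\[
 z[t_0,\dots,t_j]=x_{j-1,j}\bigl(z[t_0,\dots,t_{j-2},t_j]-z[t_0,\dots,t_{j-1}]\bigr).
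\]
These elements lie in $\B_+$, and the operations for different basis vectors commute. The coefficient of $u^j$ in $\langle z\rangle$ is defined to be the class of $\ev z[t_0,\dots,t_j]$, and likewise for monomials in several variables. Property (1) is immediate. Independence of the basis will follow from (2). In what follows, the variables not shown are passive.

\begin{lemma}\label{lem:symmetric}
Modulo $\B_+^2$, the element $z[t_0,\dots,t_j]$ is symmetric in the $t_i$. Consequently $\langle z[t_0,\dots,t_j]\rangle$ is the ordinary divided difference of $\langle z\rangle$ at $t_0,\dots,t_j$.
\end{lemma}

\begin{proof}
Direct computation gives
\begin{align*}
 z[t_0,t_1]-z[t_1,t_0]&=p_{01}\cdot(z(t_1)-z(t_0)),\\
 z[t_0,t_1,t_2]-z[t_1,t_0,t_2]&=r_{012}\cdot(z(t_1)-z(t_0)).
\end{align*}
Applied to a partial divided difference, and followed by further differences, these identities handle all adjacent transpositions. So a divided difference in any one of the $t_i$ just adds a node. The coefficient of $t_0^{a_0}\cdots t_j^{a_j}$ in $\langle z[t_0,\dots,t_j]\rangle$ is therefore the coefficient of $u^{j+a_0+\dots+a_j}$ in $\langle z\rangle$. This is the rule for ordinary divided differences.
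\end{proof}

\begin{proof}[Proof of property \textup{(2)}]
Any substitution factors as follows. First replace each variable by a nonempty signed sum of new variables, using $u'-u''$ if its image is zero. Then identify variables, and add unused ones. If the substitution is admissible, so is every stage. Three operations remain to be checked.

\emph{Identifying two variables.} Induction on $j$ gives the Leibniz rule
\[
 z(u,u)[t_0,\dots,t_j]=\sum_{i=0}^jz[t_0,\dots,t_i;\,t_i,\dots,t_j],
\]
where the semicolon separates the nodes of the two variables. Applying $\ev$ gives the assertion.

\emph{Changing a sign.} Since $x_{ji}=p_{ij}-x_{ij}$, induction gives
\[
 z(-u)[t_0,\dots,t_j]\equiv(-1)^jz[-t_0,\dots,-t_j].
\]

\emph{Replacing $u$ by $u+u'$.} The $b$-th div
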